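\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title{Two-Orbit Varieties of Non-Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

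\begin{abstract}
We classify the normal complete complex varieties on which a connected
non-reductive linear algebraic group acts faithfully with exactly two
orbits. Since the reductive case is known, this completes the
classification of two-orbit varieties. In contrast to the reductive
case, these varieties need not be spherical: their complexity is
unbounded, whichever reductive group is allowed to act.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal complete complex variety and $G$ a connected linear
algebraic group acting faithfully on it. If there is a single orbit,
then $X$ is a flag variety. The next case is that of a \emph{two-orbit
variety}, which consists of an open orbit $O$ and a closed orbit $Z$.
For reductive $G$ these varieties were classified by Cupit-Foutou
\cite{CF03} and Smirnov \cite{Smi04}. They are all spherical, as Luna
had conjectured. In this paper we treat all the remaining groups, with
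no assumption on $Z$ or on the singularities of $X$.

We first describe the data which appear in the result. Let $S$ be a
simply connected semisimple group, $T\subset B$ a maximal torus and a
Borel subgroup, and $P\supset B$ a parabolic subgroup. Call a sequence
$(\alpha_1,\dots,\alpha_r)$ of simple roots \emph{admissible} if it is
empty, or if $\alpha_r$ is the one and only root occurring in it which
does not belong to the Levi subgroup of $P$, and the sequence is of one
of the following types.
\begin{itemize}
\item[(A)] The roots are distinct, and consecutive ones are adjacent in
the Dynkin diagram. The empty sequence is counted here.

\item[(C)] It is
$(\beta_k,\dots,\beta_{n-1},\beta_n,\beta_{n-1},\dots,\beta_1)$ with
$1\le k<n$, where the path $\beta_1,\dots,\beta_n$ is a subdiagram of
type $C_n$ and $\beta_n$ is long.

\item[(G)] It is $(\alpha,\beta,\alpha)$, where $\alpha$ is the short
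and $\beta$ the long simple root of a component of type $G_2$.
\end{itemize}
A \emph{datum} $\dd=(P,(\alpha_j),d,\mu)$ for $S$ consists of $P$, an
admissible sequence, an integer $d\ge1$ and a dominant weight $\mu$. We
require $\pair{\mu}{\alpha_1}\ge1$ if $r\ge1$, and $d=1$ if $r=0$.

The sequence defines a Schubert variety $\Sigma\subset S/P$ which is a
weighted projective space of dimension $r$. In
section~\ref{construction} we attach to $\dd$ a normal projective
variety $X_\dd$ with an action of a group
$G_\dd=(S\times\C^*)\ltimes U_\dd$, where $U_\dd$ is unipotent. It is a
finite cover of the variety swept out by the $S$-translates of a cone
over $\Sigma$, whose vertex moves in a second flag variety.

\begin{thm}\label{mainthm}
The two-orbit varieties of non-reductive groups are exactly the
varieties $X_\dd$. More precisely:
\begin{enumerate}
\item For every datum $\dd$, the group $G_\dd$ has two orbits in
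$X_\dd$. The closed one is $S/P$, and $U_\dd$ acts non-trivially.

\item Let $G$ be a connected linear algebraic group with unipotent
radical $U\ne1$, acting faithfully and with two orbits on a normal
complete variety $X$. Let $S$ be the simply connected cover of a maximal
semisimple subgroup of $G$. Then there is exactly one datum $\dd$ for
$S$ which admits an $S$-equivariant isomorphism $X\cong X_\dd$ carrying
$U$ into the image of $U_\dd$. The isomorphism can be chosen to carry
$G$ into the image of $G_\dd$.
\end{enumerate}
\end{thm}

The \emph{complexity} of an action of a connected reductive group is the
minimal codimension of an orbit of a Borel subgroup. The action is
spherical if this number is zero. The classification shows how far
Luna's conjecture extends.

\begin{thm}\label{spherical}
In the situation of theorem~\ref{mainthm}(2), if $S$ is simply laced,
then $X$ is spherical under $S\times\C^*$. On the other hand, for every
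$n\ge3$ there is a two-orbit variety of dimension $n^2+2n-1$, with
$S=Sp_{2n}$, on which every action of a connected reductive group has
complexity at least $n-2$.
\end{thm}

Let us compare this with the earlier work on non-reductive groups, which
is best sorted by the shape of $Z$.

If $Z$ is a point, then $X$ is a cone over a flag variety, by Akhiezer
\cite{Akh77}. This is our case $P=S$. Completions by a homogeneous
divisor were classified by Akhiezer \cite{Akh83}; see also Huckleberry
and Snow \cite{HS82}. Feldm\"uller's treatment of codimension two
\cite{Fel90} concerns reductive groups.

In higher codimension, Pasquier \cite{Pas09} determined the smooth
varieties of Picard number one whose blow-up along $Z$ has again two
orbits. His non-reductive examples are horospherical. He realizes them
in the projective space of a sum of two simple modules, and he obtains
their unipotent automorphisms from sections of a homogeneous vector
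bundle. Our construction extends both devices.

In general one cannot reduce to a homogeneous divisor. Instead, we study
the boundary of a single $U$-orbit. The main points are that $O/U$ is
complete, and that the normalized closure of a $U$-orbit is a weighted
projective space. The action of $B$ on this orbit need not be linear,
which accounts for the number $d$ and for the singular $\Sigma$.

\section{The Construction of the Models}\label{construction}

\begin{notation}
Let $N$ be the unipotent radical of $B$, let $e_\gamma$ denote root
vectors, and let $V_\lambda$ be the simple module with highest weight
vector $v_\lambda$. The \emph{weight} of a $T$-fixed point
$[v]\in\PP(V)$ is that of $v$. Groups act on functions by
$(g\varphi)(x)=\varphi(g^{-1}x)$.

Choose $\lambda$ so that $S/P$ is the closed orbit in $\PP(V_\lambda)$,
and identify its $T$-fixed points with their weights $\kappa$. Write
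$\Sigma_\kappa^\circ$ for the $B$-orbit of $\kappa$ and $\Sigma_\kappa$
for its closure. Let $f_\kappa\in V_\lambda^*$ be a non-zero form of
weight $-\kappa$. The \emph{inversions} of $\kappa$ are the positive
roots $\gamma$ with $\pair{\kappa}{\gamma}<0$.
\end{notation}

We use the following standard facts. The point $\kappa$ is determined by
its inversions, and their root subgroups generate a group $N_\kappa$
which is simply transitive on $\Sigma_\kappa^\circ$. The variety
$\Sigma_\kappa$ is normal \cite{RR85}. Its linear span consists of the
line of weight $\kappa$ and of higher weights. Its $T$-fixed points are
obtained by applying to $\lambda$ the subwords of a shortest word taking
$\lambda$ to $\kappa$. Finally, a $T$-stable curve in $S/P$ joins two
points $\kappa$ and $s_\gamma\kappa$, and has degree
$|\pair{\kappa}{\gamma}|$.

\subsection{The Admissible Schubert Varieties}
Given an admissible sequence, set
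$$
\lambda_j=s_{\alpha_{j+1}}\cdots s_{\alpha_r}\lambda\quad(0\le j\le r),
\qquad \Sigma=\Sigma_{\lambda_0},\qquad D=\Sigma\setminus\Sigma^\circ,
$$
and for $1\le j\le r$,
$$
k_j=\pair{\lambda_j}{\alpha_j},\qquad q_j=k_1/k_j,\qquad
\gamma_j=(\lambda_j-\lambda_0)/k_j .
$$

\begin{lem}\label{schubert}
Let $r\ge1$. The inversions of $\lambda_0$ are
$\gamma_1,\dots,\gamma_r$, and $\gamma_1=\alpha_1$ is the only simple
one. We have $1=q_1\mid q_2\mid\dots\mid q_r$ and
$\Sigma\cong\PP(1,q_1,\dots,q_r)$, with $D$ the first coordinate
hyperplane. The affine coordinates $t_1,\dots,t_r$ on $\Sigma^\circ$
have weights $-\gamma_j$. The form $f_{\lambda_0}$ vanishes to order
$k_1$ along $D$.
\end{lem}

In particular, the pole order along $D$ of a polynomial in the $t_j$ is
its weighted degree with respect to the $q_j$.

\begin{proof}
In type (A), the reflection $s_{\alpha_j}$ fixes $\lambda_i$ for $i>j$.
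So the $\lambda_j$ are all the $T$-fixed points of $\Sigma$. One has
$k_j=-\pair{\alpha_{j+1}}{\alpha_j}\,k_{j+1}$, and the inversions are
\begin{equation}\label{gammaA}
s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j
=\sum_{i\le j}\frac{k_i}{k_j}\,\alpha_i=\gamma_j .
\end{equation}
They are linearly independent, so $\Sigma$ is toric. Its polytope has
the vertices $\lambda_0$ and $\lambda_0+k_j\gamma_j$. In the lattice
basis $(\gamma_j)$ this is the simplex
$\{m\ge0:\sum q_jm_j\le k_1\}$, and all assertions follow.

In type (C), $\Sigma$ is a linear subspace of the $Sp_{2n}$-orbit
$\PP^{2n-1}$ of the base point, and all $k_j$ are equal. The assertions
are immediate.

In type (G), the $G_2$-orbit of the base point is the quadric
$Q^5\subset\PP^6$. Here $\Sigma$ is its section
$\{u_0u_2=u_1^2\}\cong\PP(1,1,2,2)$ by the span of the weights
$-\alpha,\,0,\,\alpha,\,\alpha+\beta,\,2\alpha+\beta$. One has
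$k_1=2k_2=2k_3$ and
$(\gamma_1,\gamma_2,\gamma_3)=(\alpha,2\alpha+\beta,3\alpha+\beta)$, and
$u_0$ vanishes twice along $D$.
\end{proof}

\subsection{The Construction of the $X_\dd$}\label{models}
Fix a datum $\dd$. Let $B$ act on $\C[\Sigma^\circ][x_0]$, where the
variable $x_0$ is a $B$-eigenvector of weight $\mu$, and grade this ring
by the degree in $x_0$. Set $d_0=1$, $\gamma_0=0$, and
$$
d_j=dq_j,\qquad x_j=x_0^{d_j}t_j\quad(1\le j\le r),\qquad
A=\C[x_0,\dots,x_r].
$$
Thus $x_j$ has degree $d_j$ and weight $d_j\mu-\gamma_j$. For $k\ge0$,
\begin{equation}\label{Ak}
A_k=\{\varphi x_0^k:\varphi\in\C[\Sigma^\circ]
\text{ has pole order}\le k/d\text{ along }D\},
\end{equation}
so $A$ is $B$-stable. Let $\FF=\Proj A[t]$, where $t$ is $B$-invariant
of degree one. This weighted projective space is the union of $\Spec A$
and the divisor $E=\Proj A\cong\Sigma$. Put
$\widetilde X=S\times_B\FF$.

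If $r\ge1$, set $a=dk_1$. If $r=0$, let $a$ be any positive integer. The
weight
\begin{equation}\label{nu}
\nu=\lambda_0+a\mu
\end{equation}
is dominant. Indeed, only $\alpha_1$ has to be tested, and
$\pair{\nu}{\alpha_1}=k_1(d\pair{\mu}{\alpha_1}-1)\ge0$.

For $f\in V_\lambda^*$ the function $(f/f_{\lambda_0})x_0^a$ lies in
$A_a$, by lemma~\ref{schubert}. These functions define a map
$\sigma:\Spec A\to V_\lambda$, homogeneous of degree $a$, which induces
the given embedding of $E\cong\Sigma$. It satisfies
$\sigma(bx)=\nu(b)^{-1}b\,\sigma(x)$ for $b\in B$. Hence
$$
\FF\to\PP(V_\nu\oplus V_\lambda),\qquad
[t:x]\mapsto[t^av_\nu+\sigma(x)]
$$
is a finite $B$-equivariant morphism. It extends to an $S$-equivariant
morphism on $\widetilde X$, and we define $X_\dd$ by the Stein
factorization
$$
\widetilde X\to X_\dd\to\PP(V_\nu\oplus V_\lambda).
$$

The pull-back $\widetilde L$ of $\cO(1)$ to $\widetilde X$ is induced by
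$\cO_\FF(aE)$, linearized so that its canonical section has weight
$-\nu$. It depends additively on $(\lambda,a)$. Given two choices of
$(\lambda,a)$, a large multiple of either one is the sum of the other
and of a third choice. Therefore all choices contract the same curves,
and $X_\dd$ depends only on $\dd$.

\subsection{The Derivations of Negative Degree}
Let $\fv$ be the span of the homogeneous derivations of $A$ of negative
degree. It is a finite-dimensional nilpotent Lie algebra with a
$B$-action. Writing $\partial_i=\partial/\partial x_i$, a basis is given
by monomials $x_0^{m_0}\cdots x_r^{m_r}\partial_i$. If such a monomial
has degree $-c<0$, then its weight is $\eta-c\mu$, where
$$
\eta=\gamma_i-\sum_{j\ge1}m_j\gamma_j .
$$
Here either $i=0$ and $\eta=0$, or $i\ge1$ and
$\sum_{j\ge1}m_jq_j<q_i$.

Part (1) of the next lemma will give the group $U_\dd$. Part (2) is
needed for the characterization.

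\begin{lem}\label{weights}
Consider a monomial as above and a simple root $\delta$.
\begin{enumerate}
\item If $\eta$ is a positive multiple of $\delta$, then
$\eta=\alpha_1$.

\item If $\eta-c\mu=\delta$, then the sequence is $(\alpha,\beta)$ or
$(\alpha,\beta,\alpha)$ in a component of type $G_2$, with $\alpha$
short. Moreover $\delta=\alpha$, $\mu=2\alpha+\beta$,
$\gamma_r=3\alpha+\beta$, and the monomial is $x_0^{d_r-1}\partial_r$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $i\ge1$, since $\mu$ is dominant.

(1) In type (A), $m_j=0$ for $j\ge i$. By \eqref{gammaA}, the
coefficient of $\alpha_i$ in $\eta$ is $1$, and that of $\alpha_1$ is
$q_i-\sum_{j\ge1} m_jq_j>0$. Hence $i=1$. In type (C), $\eta=\gamma_i$
and lemma~\ref{schubert} applies. In type (G), $\eta$ is one of
$\alpha$, $\alpha+\beta$, $2\alpha+\beta$, $3\alpha+\beta$.

(2) The weight $c\mu=\eta-\delta$ is non-zero, dominant, lies in the
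root lattice, and is strictly smaller than the root $\gamma_i$. So it is
a dominant weight of the adjoint module of one simple factor, other than
zero and the highest root. Thus this factor is not simply laced, and
$c\mu$ is its highest short root $\theta$. Since $\theta<\gamma_i$, all
simple roots of the factor occur in the sequence. Furthermore,
$\alpha_1$ is the unique simple root not orthogonal to $\theta$.

Suppose the sequence has type (A). Then $\alpha_1$ is an end of the
diagram, which excludes $C_n$ for $n\ge3$. For $B_n$, $n\ge2$, it is the
long end, and $\gamma_i\le\alpha_1+\dots+\alpha_n=\theta$. For $F_4$ it
is the short end, and $\gamma_i$ has height at most $6$, while $\theta$
has height $8$. Both contradict $\theta<\gamma_i$.

In type (C), the only root above $\theta=\varepsilon_1+\varepsilon_2$ is
$2\varepsilon_1$. It is an inversion only if $\alpha_1=\beta_1$, but
$\beta_1$ is orthogonal to $\theta$.

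This leaves $G_2$ with $\alpha_1=\alpha$. As $\theta=2\alpha+\beta$ is a
fundamental weight, $c=1$. The only inversion above $\theta$ is
$\gamma_r=\theta+\alpha$. Thus $i=r$, $\eta=\gamma_r$ and
$\delta=\alpha$.
\end{proof}

\subsection{$X_\dd$ has Two Orbits}
The space $H^0(S/B,S\times_B\fv)$ is a finite-dimensional nilpotent Lie
algebra. Let $U_\dd$ be the corresponding unipotent group. A derivation
of degree $-c$ defines a vector field on $\FF$ after multiplication by
$t^c$. In this way $U_\dd$ acts on $\widetilde X$, preserving the fibers
over $S/B$ and fixing $S\times_BE$ pointwise. The grading of $A$ gives
an action of $\C^*$ which commutes with $S$.

So $G_\dd=(S\times\C^*)\ltimes U_\dd$ acts on $\widetilde X$. It also
acts on $X_\dd$, by Blanchard's lemma: actions of connected groups
descend along proper morphisms $\pi$ with $\pi_*\cO=\cO$; see
\cite[thm.~7.2.1]{Bri17}.

\begin{proof}[Proof of theorem~\ref{mainthm}(1)]
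As a module over the Lie algebra of $N$, the space $V_\mu^*$ is
generated by a vector $v$ of weight $-\mu$. The defining relations are
$e_\delta^{\,l}v=0$, where $\delta$ is simple and
$l=\pair{\mu}{\delta}+1$. The derivation $(\ad e_\delta)^l\partial_0$
has degree $-1$ and weight $l\delta-\mu$. Since $l\ge2$ for
$\delta=\alpha_1$, it vanishes by lemma~\ref{weights}(1). Thus there is
a $B$-linear map $V_\mu^*\to\fv$ with $v\mapsto\partial_0$. By Frobenius
reciprocity, $\partial_0$ is the value at the base point of a global
section of $S\times_B\fv$.

The $U_\dd$-orbit of the origin in $\Spec A$ therefore contains the
$x_0$-axis. It is $B$-stable, and $N$ is transitive on $\Sigma^\circ$,
so it contains $\{x_0\ne0\}$. Orbits of unipotent groups on affine
varieties are closed, so this orbit is $\Spec A$. Hence the image of
$S\times_B\Spec A$ in $X_\dd$ is a single orbit. It maps into the
complement of $\PP(V_\lambda)$.

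The image of $S\times_BE$ is irreducible and maps finitely and
equivariantly onto $S/P\subset\PP(V_\lambda)$. As $S/P$ is simply
connected, this is a second orbit, isomorphic to $S/P$.
\end{proof}

\section{The Orbits of the Unipotent Radical}

In this section and the next we work in the following setting.

\begin{assumption}\label{setting}
Let $X=O\sqcup Z$, $G$, $U$ and $S$ be as in theorem~\ref{mainthm}(2).
Write $\fu$ for the Lie algebra of $U$, and $T_0$ for the connected
center of a Levi subgroup of $G$ containing the image of $S$.
\end{assumption}

By Sumihiro's theorem \cite{Sum74}, $Z$ has a $G$-stable neighborhood
which embeds equivariantly into the projective space of a $G$-module.
This neighborhood is $X$. So we may assume that $X\subset\PP(V)$ with
$V^*=H^0(X,L)$. The radical of $G$ acts trivially on $Z$. Thus $Z=S/P$,
embedded by some weight $\lambda$.

Set $Y=O/U$. The fibers of $O\to Y$ are the $U$-orbits in $O$. They are
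affine spaces, of a common dimension $r+1\ge1$.

A non-trivial cocharacter of $T_0$ has fixed points of at least two
different weights in $X$, and hence a fixed point in $O$. Since $T_0$ is
central in $G/U$, it follows that $T_0$ acts trivially on $Y$.
Therefore $S$ is transitive on $Y$.

\subsection{A Fixed Point in the Open Orbit}

\begin{prop}\label{complete}
The group $B$ has a fixed point in $Y$. Thus $Y=S/Q$ for a parabolic
subgroup $Q\supset B$.
\end{prop}

\begin{proof}
Let $K$ be the closure of the fiber over a general point $y\in Y$, and
set $K'=K\cap Z$. Since the fiber is affine, $K'$ has pure dimension
$r$.

The Chow forms of $K$ and $K'$ generate two $S$-modules. Choose a
regular dominant cocharacter $\rho$ of $T$ which separates their
weights. After translating $y$ by a general element of $S$, both forms
have a non-zero component in the top $\rho$-weight space of their
module, and this component is a $B$-eigenvector. Hence the supports
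$K_\infty\supset K'_\infty$ of the limit cycles of $\rho(t)K$ and
$\rho(t)K'$, for $t\to\infty$, are $B$-stable. They have pure dimensions
$r+1$ and $r$.

For a closed set $M\subset\PP(V)$, let $h(M)$ be the least $c$ such that
$M$ meets $\PP(V_{\le c})$, where the subscript refers to
$\rho$-weights. We claim that
\begin{equation}\label{heights}
h(K_\infty)=h(K)=h(K')=h(K'_\infty).
\end{equation}
Let $c=h(K)$. As $K$ is compact and disjoint from $\PP(V_{<c})$, its
limit lies in $\PP(V_{\ge c})$. The limit also meets $\PP(V_{\le c})$.
This gives the first equality, and the last one is proved in the same
way.

For the middle one, note that the center of $\fu$ is a non-zero module
over the semisimple group $S$. So it contains a $\rho$-eigenvector
$\xi\ne0$ of weight $\le0$. The fixed points of $\exp(\C\xi)$ in $O$
form a proper closed $U$-stable subset. As $y$ is general, there are
none in $K\cap O$. The group $\exp(\C\xi)$ preserves the non-empty
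complete set $K\cap\PP(V_{\le c})$, so it has a fixed point there. This
point lies in $K'$, and \eqref{heights} follows.

Suppose that $K_\infty\subset Z$. Then $K_\infty$ and $K'_\infty$ are
unions of Schubert varieties, and each component of $K'_\infty$ is
properly contained in a component of $K_\infty$. But
$h(\Sigma_\kappa)=\langle\kappa,\rho\rangle$ decreases strictly when the
Schubert variety grows. This contradicts \eqref{heights}.

So $K_\infty\cap O$ is non-empty and $B$-stable. Each of its points maps
to $\lim\rho(t)y$, the limit being taken in any completion of $Y$. This
limit therefore lies in $Y$ and is $B$-fixed.
\end{proof}

Let $F$ be the fiber over the $B$-fixed point of $Y$. The stabilizer in
$B\ltimes U$ of a point of $F$ maps onto $B$, so it contains a conjugate
of $T$. Thus $F$ contains a $T$-fixed point $p$. Let $\nu$ be its
weight.

The common zero set in $X$ of the non-zero $S$-module $(V^*)^U$ is
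$G$-stable, so it is empty or equal to $Z$. Since $F=Up$, the
restrictions of these sections to $\overline F$ are the multiples of a
single section $f_U$, which has no zero on $F$. It is a $B$-eigenvector
of weight $-\nu$, and evaluation at $p$ is a $B$-eigenvector of weight
$\nu$ in the dual of $(V^*)^U$. Since $L$ is ample, $f_U$ vanishes
somewhere on $\overline F$, so the common zero set is $Z$. We record:
\begin{equation}\label{fU}
\nu\text{ is dominant, and the zero set of $f_U$ is }
\overline F\setminus F .
\end{equation}
In particular, every $T$-fixed point of $F$ has weight $\nu$.

\begin{lem}\label{fixed}
The point $p$ is fixed by $B$.
\end{lem}

\begin{proof}
Suppose first that the centralizer $U^T$ moves $p$. The closure of
$U^Tp$ then meets $Z$ in a $T$-fixed point of weight $\nu$. As $\nu$ is
dominant, $\nu=\lambda$. So every $B$-fixed point of $\overline F$ has
weight $\nu$. The closure of $Bp$ contains such a point, and $p$ is its
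only $T$-fixed point of weight $\nu$. Hence $p$ is $B$-fixed.

Now suppose that $\fu^T$ lies in the Lie algebra $\fh$ of the stabilizer
of $p$ in $B\ltimes U$. For a simple root $\delta$, the algebra $\fh$
contains an element $e_\delta+\xi$, with $\xi\in\fu$ of weight $\delta$.
By $\mathfrak{sl}_2$-theory, $\xi=[\zeta,e_\delta]$ for some
$\zeta\in\fu^T$. Then
$$
(1+\ad\zeta)\xi=[\zeta,e_\delta+\xi]\in\fh\cap\fu .
$$
The operator $\ad\zeta$ is nilpotent on $\fu$ and preserves
$\fh\cap\fu$. Thus $\xi\in\fh$, and so $e_\delta\in\fh$.
\end{proof}

A $B$-fixed point of $O$ lies in $F$, and its $Q$-orbit is a complete
subvariety of the affine space $F$. So it is $Q$-fixed. Consequently,
\begin{equation}\label{section}
\text{every complete $S$-orbit in $O$ maps isomorphically onto $Y$.}
\end{equation}

\subsection{The Boundary of an Orbit}
In order to argue by induction, we also consider smaller orbits.

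\begin{notation}\label{suborbit}
Let $U'\subset U$ be a closed subgroup normalized by $B$, such that
$F'=U'p$ has dimension $r'+1\ge1$. Then $F'$ is a closed $B$-stable
subvariety of $F$, isomorphic to an affine space. Its boundary
$\partial F'\subset Z$ is a union of Schubert varieties of dimension
$r'$. Let $\widetilde F'$ be the normalization of its closure. The
boundary divisors of $\widetilde F'$ are finite over $Z$, so $U'$ fixes
them pointwise.

The stabilizer $U'_p$ is a proper subgroup of a unipotent group. Hence
$U'/U'_p[U',U']$ is a non-zero vector group. Choose a linear form $\ell$
on it which is a $B$-eigenvector, and set $x_0(up)=\ell(u)$. Then $x_0$
is a $B$-eigenfunction on $F'$, whose level sets are the orbits of
$U''=\ker\ell$. There is an element $\xi_0$ of the Lie algebra of $U'$
with $\xi_0(x_0)=1$.
\end{notation}

\begin{lem}\label{local}
Let $\Sigma_\kappa$ be a component of $\partial F'$. Exactly one
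boundary divisor $E'$ of $\widetilde F'$ maps onto $\Sigma_\kappa$, and
it maps isomorphically. The function $x_0$ has a simple pole along $E'$.
If $\mu'$ is the weight of $x_0$ and $a'>0$ is the order of $f_U$ along
$E'$, then $\nu=\kappa+a'\mu'$.
\end{lem}

\begin{proof}
First note that $x_0$ has a pole along every boundary divisor. Otherwise
$\xi_0(x_0)=1$ would vanish along it, because $\xi_0$ does.

Lift $V_\lambda^*$ to an $S$-submodule of $V^*$ and set
$X_\kappa=X\cap\{f_\kappa\ne0\}$. Let $R$ be the unipotent radical of
the stabilizer of $\C f_\kappa$. The local structure theorem
\cite{BLV86} states that $X_\kappa$ is $R$-equivariantly the product of
$R$ and a closed subvariety. The roots of $R$ are all the $\gamma$ with
$\pair{\kappa}{\gamma}<0$. So $R$ is the product of $N_\kappa$ and of
the subgroup given by the negative ones. We obtain an
$N_\kappa$-equivariant morphism $X_\kappa\to N_\kappa$.

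The preimage of $X_\kappa$ in $\widetilde F'$ is therefore of the form
$N_\kappa\times C$, with $C$ a smooth irreducible curve. Each
$N_\kappa$-orbit in $F'\cap X_\kappa$ is closed in $F'$ and has
dimension $r'$, so it is a full level set of $x_0$. Hence $x_0$ defines
a birational morphism $C\to\PP^1$, which is an open immersion. All
boundary points of $C$ map to $\infty$. So there is exactly one, and
$x_0$ has a simple pole there. This point gives the divisor $E'$. The
map $E'\to\Sigma_\kappa$ is finite and birational, hence an isomorphism
by normality.

Finally, $f_\kappa/f_U$ is an $N_\kappa$-invariant regular function on
$F'$, thus a polynomial in $x_0$. Its degree is its pole order $a'$, and
its weight is $\nu-\kappa$.
\end{proof}

\begin{lem}\label{irreducible}
For $U'=U$, the weight $\mu$ of $x_0$ is dominant, and $\partial F$ is
irreducible.
\end{lem}

\begin{proof}
The differential of $\ell$ is a $B$-eigenvector of weight $\mu$ in the
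$S$-module $\fu^*$, so $\mu$ is dominant. Let $\Sigma_\kappa$ and
$\Sigma_{\kappa'}$ be components of $\partial F$. By lemma~\ref{local}
we may assume that $\kappa=\kappa'+c\mu$ with $c\ge0$. Then every
inversion of $\kappa$ is one of $\kappa'$. Both have $r$ inversions, so
$\kappa=\kappa'$.
\end{proof}

\subsection{The Degree Filtration}
Suppose that $\partial F'$ is irreducible, so that $\widetilde F'$ has a
single boundary divisor $E'$. For $\varphi\in\C[F']$ let $\deg\varphi$
be the pole order along $E'$. The associated graded ring $\gr\C[F']$ is
a domain, and its part of degree zero is $\C$. By \eqref{fU}, a multiple
of $E'$ is an ample Cartier divisor. Hence the Rees algebra
$\mathcal R=\bigoplus_k\C[F']_{\le k}\,t^k$ is finitely generated, and
$$
\widetilde F'=\Proj\mathcal R,\qquad E'=\Proj\gr\C[F'].
$$

\begin{prop}\label{polynomial}
If $\partial F'$ is irreducible, then $\gr\C[F']$ is a polynomial ring
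in homogeneous $T$-eigenvectors $\bar x_0,\dots,\bar x_{r'}$, where
$\bar x_0$ is the class of $x_0$. Their degrees satisfy
$1=d_0\mid d_1\mid\dots\mid d_{r'}$, and the ideals
$(\bar x_0,\dots,\bar x_j)$ are $B$-stable.
\end{prop}

\begin{proof}
Write $A'=\gr\C[F']$. By lemma~\ref{local}, $\deg x_0=1$. This settles
the case $r'=0$, so let $r'\ge1$.

The group $U'$ fixes $E'$ pointwise. Being unipotent, it also acts
trivially on the normal line at a general point of $E'$. Near such a
point, its vector fields therefore map $\cO$ into the ideal $I$ of $E'$,
and $I$ into $I^2$. It follows that
\begin{equation}\label{lowering}
\text{the Lie algebra of $U'$ strictly lowers the degree.}
\end{equation}
So $\xi_0$ induces a derivation $\bar\xi_0$ of $A'$ of degree $-1$. It
is locally nilpotent, and $\bar\xi_0(\bar x_0)=1$. By Taylor's formula,
$A'=(\ker\bar\xi_0)[\bar x_0]$ is a polynomial ring in $\bar x_0$. In
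particular, $A'/(\bar x_0)$ is a domain.

Consider $F''=\{x_0=0\}=U''p$ with the quotient filtration on $\C[F'']$.
Since $\deg$ is additive, this filtration has Rees algebra
$\mathcal R/(x_0t)$ and graded ring $A'/(\bar x_0)$. Thus the closure of
$F''$ in $\widetilde F'$ has the irreducible boundary
$\Proj A'/(\bar x_0)$, and $\partial F''$ is irreducible.

Since its graded ring is a domain, the quotient filtration comes from an
integer-valued valuation. The center of this valuation is the boundary
divisor just found. So the quotient degree is a positive integral
multiple of the degree function of $F''$.

By induction, $A'/(\bar x_0)$ has generators of the required kind, whose
degrees satisfy $d_1\mid\dots\mid d_{r'}$. Lift them to homogeneous
$T$-eigenvectors of $A'$. Together with $\bar x_0$ they generate $A'$,
and they are algebraically independent because $\dim A'=r'+1$.
\end{proof}

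\section{The Characterization of the Models}\label{characterization}

We now prove theorem~\ref{mainthm}(2). By lemma~\ref{irreducible},
proposition~\ref{polynomial} applies to $F$. Write $\Sigma=\partial F$,
let $E\cong\Sigma$ be the boundary divisor of $\widetilde F$, and let
$a$ be the order of $f_U$ along $E$. The proof has four steps. The first
concerns Schubert varieties with one cell in each dimension; compare
\cite{BM10}, where these are studied in affine Grassmannians.

\begin{proof}[Step 1: The Datum]
By proposition~\ref{polynomial}, $\Sigma\cong\PP(d_0,\dots,d_r)$. The
sets
$$
\{\bar x_0=\dots=\bar x_{j-1}=0,\ \bar x_j\ne0\}
$$
are affine and $B$-stable. Each contains a dense $N$-orbit, which is
also closed. So they are the Schubert cells of $\Sigma$, and the
$T$-fixed points of $\Sigma$ are the coordinate points. Call them
$\lambda_0,\dots,\lambda_r=\lambda$; then
$\dim\Sigma_{\lambda_j}=r-j$.

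For $j\ge1$ the weight $\lambda_{j-1}$ has a simple inversion
$\alpha_j$. Reflection in it gives a fixed point of $\Sigma$ whose cell
has dimension $r-j$, so $s_{\alpha_j}\lambda_{j-1}=\lambda_j$. In
particular, $\alpha_j$ is the only simple inversion of $\lambda_{j-1}$.
Set $k_j=\pair{\lambda_j}{\alpha_j}>0$. This is the degree of the
coordinate line joining $\lambda_{j-1}$ and $\lambda_j$. Since $L$
restricts to $\cO(a)$ on $E$, we get
\begin{equation}\label{divides}
k_j=a/d_j,\qquad\text{and hence}\qquad k_{j+1}\mid k_j .
\end{equation}

We claim that $(\alpha_1,\dots,\alpha_r)$ is admissible. If a root
$\delta$ of the sequence does not belong to the Levi subgroup of $P$,
then $s_\delta\lambda$ lies in $\Sigma$ and has a one-dimensional cell.
So $\delta=\alpha_r$. The roots $\alpha_j$ and $\alpha_{j+1}$ are
distinct. They are adjacent, for otherwise $\alpha_{j+1}$ would be a
second simple inversion of $\lambda_{j-1}$. If no root is repeated, we
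are in type (A).

Otherwise, let $i$ be maximal such that $\alpha_i$ occurs among
$\alpha_{i+1},\dots,\alpha_r$. The Dynkin diagram has no cycles, so
$\alpha_i=\alpha_{i+2}$. With $c=-\pair{\alpha_{i+2}}{\alpha_{i+1}}$ and
$c'=-\pair{\alpha_{i+1}}{\alpha_{i+2}}$ one finds
$$
k_{i+1}=c\,k_{i+2},\qquad k_i=(cc'-1)\,k_{i+2}.
$$
Now \eqref{divides} forces $c=1$ and $c'\in\{2,3\}$. So the path
$\alpha_r,\dots,\alpha_{i+1}$ is of type $C_n$ or $G_2$, and
$\alpha_{i+1}$ is long.

Suppose that the sequence leaves this path. Let $\alpha_l$ be the first
root outside it, reading from the right. It is adjacent to some
$\alpha_m$ with $m\ge i+1$. Then $s_{\alpha_l}\lambda_{m-1}$ lies in
$\Sigma$ and its cell has dimension $r-m+2$, so it equals
$\lambda_{m-2}$. This is impossible, because $\lambda-\lambda_{m-2}$
involves only roots of the path.

Hence $\Sigma$ is a Schubert variety of the $Sp_{2n}$-variety
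$\PP^{2n-1}$ or of the $G_2$-variety $Q^5$. The first case is type (C).
In the second, the numbers $k_r,k_{r-1},\dots$ are proportional to an
initial segment of $1,1,2,1,1$. So \eqref{divides} gives $r=3$, which is
type (G).

If $r\ge1$, set $d=d_1$, so that $a=dk_1$. If $r=0$, set $d=1$. By
lemma~\ref{local}, $\nu=\lambda_0+a\mu$. As $\nu$ is dominant, we have
$\pair{\mu}{\alpha_1}\ge1$ for $r\ge1$. Thus $\dd=(P,(\alpha_j),d,\mu)$
is a datum, and $a$ and $\nu$ are as in section~\ref{models}.
\end{proof}

\begin{proof}[Step 2: The Action of $B$ on $F$]
Inverting $\bar x_0$ in $\gr\C[F]$ gives the $B$-algebra
$\C[\Sigma^\circ][\bar x_0^{\pm1}]$. Since $d$ is the greatest common
divisor of $d_1,\dots,d_r$ when $r\ge1$, the subring $\gr\C[F]$ is
described by \eqref{Ak}. So it is the graded $B$-algebra $A$ attached to
$\dd$.

Lift the generators of $A$ to $T$-eigenfunctions $x_0,\dots,x_r$ on $F$.
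Then $\C[F]=\C[x_0,\dots,x_r]$, and $\deg$ is the weighted degree. For a
simple root $\delta$, the derivation $e_\delta$ of $\C[F]$ preserves the
filtration. Hence it is the sum of a homogeneous derivation of degree
zero and an element of $\fv$ of weight $\delta$.

By lemma~\ref{weights}(2) the second summand vanishes, with one possible
exception. In the two $G_2$-cases, $e_\alpha$ may contain a term
$b\,x_0^{d_r-1}\partial_r$. Here $e_\alpha(x_1)=b'x_0^d$ with $b'\ne0$,
because $t_1$ has weight $-\alpha$ and $e_\alpha$ does not vanish at
$\lambda_0$. Replace $x_r$ by
$$
x_r'=x_r-\frac b{b'}\,x_1x_0^{d_r-d-1}.
$$
The correction has degree $d_r-1$. Its weight is
$d_r\mu-\alpha-\mu=d_r\mu-\gamma_r$, so $x_r'$ is another lift of the
same kind. Now $e_\alpha(x'_r)$ is homogeneous of degree $d_r$, and it
does not involve $x_r$, by its weight. So the exceptional term is absent
in the new coordinates.

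In all cases the $e_\delta$ now preserve the grading, and so does $T$.
Therefore $\C[F]\cong A$ as filtered $B$-algebras. Passing to Rees
algebras, we obtain a $B$-equivariant isomorphism
$\widetilde F\cong\FF$.
\end{proof}

\begin{proof}[Step 3: The Global Description]
The action map gives a surjection
$$
\pi:\widetilde X=S\times_B\widetilde F\to X.
$$
Over $O=S\times_QF$ its fibers are isomorphic to $Q/B$. As $X$ is
normal, $\pi_*\cO=\cO$. On $\widetilde F$, the bundle $L$ has the
$B$-eigensection $f_U$ of weight $-\nu$ with divisor $aE$. Thus
$\pi^*L\cong\widetilde L$. Both $X$ and $X_\dd$ are therefore equal to
$\Proj\bigoplus_kH^0(\widetilde X,\widetilde L^k)$.

The group $U$ acts on
$\widetilde X=(S\ltimes U)\times_{B\ltimes U}\widetilde F$ and preserves
the fibers over $S/B$. By \eqref{lowering} its vector fields are
sections of $S\times_B\fv$. So $U$ acts through $U_\dd$.

An element of $T_0$ preserves $F$ and its degree function, commutes with
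$B$, and acts trivially on $\Sigma$. Since $A^N=\C[x_0]$, it acts on
$A=\gr\C[F]$ like an element of the grading torus $\C^*$. The quotient
of the two automorphisms of $\C[F]$ is trivial on $\gr\C[F]$. So it is
the exponential of a $B$-invariant element of $\fv$, which defines an
$S$-invariant section of $S\times_B\fv$. Hence $T_0$ acts through
$\C^*\ltimes U_\dd$, and $G$ acts through $G_\dd$. In particular,
$\dim T_0\le1$.
\end{proof}

\begin{proof}[Step 4: Uniqueness]
Suppose that $X\cong X_{\dd'}$ is an isomorphism as in the theorem, and
let $A'$, $\FF'$ be the objects attached to $\dd'$. The finite map
$\FF'\to X$ sends the origin of $\Spec A'$ to a $B$-fixed point
$p'\in O$. It maps $\Spec A'$ isomorphically onto $U_{\dd'}p'$, since
closed subgroups of unipotent groups are connected.

By \eqref{section}, applied to both groups, $O/U$ and $O/U_{\dd'}$ are
isomorphic to $Sp'$. So $F=Up'$ and $U_{\dd'}p'$ have the same
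dimension, and they coincide. It follows that $\FF'=\widetilde F$ and
$A'\cong\gr\C[F]$. Now $Z$ determines $P$, and $\partial F$ determines
the sequence. The weight $\mu$ is that of the $N$-invariants of degree
one in $\gr\C[F]$, and $d$ is read off from the degrees of the
generators. Hence $\dd'=\dd$.
\end{proof}

\section{Spherical and Non-Spherical Models}

Let $B^-=TN^-$ be the opposite Borel subgroup. The variety
$\widetilde X$ contains the open set $N^-\times\Spec A$. On it, the
orbits of $B^-\times\C^*$ correspond to those of $T\times\C^*$ on
$\Spec A$. The $\gamma_j$ span the same space as the $\alpha_j$. So the
complexity of $\widetilde X$ under $S\times\C^*$ is
\begin{equation}\label{complexity}
c(\dd)=r-\#\{\alpha_1,\dots,\alpha_r\}.
\end{equation}
If $S$ is simply laced, only type (A) occurs and $c(\dd)=0$. This proves
the first assertion of theorem~\ref{spherical}. For the second, we have
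to rule out larger reductive groups.

\begin{prop}\label{levi}
Let $S$ be simple of rank at least two. Assume that $P$ is maximal, that
$1\le r<\dim S/P$, and that $\nu$ is regular. Then every action of a
connected reductive group on $X=X_\dd$ has complexity at least $c(\dd)$.
\end{prop}

\begin{proof}
Since $\nu$ is regular, $Y\cong Sp\cong S/B$, and $\widetilde X\to X$ is
birational. So $S\times\C^*$ acts with complexity $c(\dd)$. The group
$G'=\Aut^0(X)$ is linear, because $X$ is normal, projective and
rational. It suffices to show that the image of $S\times\C^*$ is a Levi
subgroup of $G'$.

\emph{The group $G'$ has the orbits $O$ and $Z$.} By step~1 of
section~\ref{characterization}, the weight $\nu=\lambda_0+dk_1\mu$ of an
ample line bundle depends linearly on its restriction $\lambda$ to $Z$.
As $P$ is maximal, the image of $\Pic(X)\to\Pic(Sp)$ has rank one. If
$X$ were smooth, this map would be surjective, because $O$ retracts onto
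$Sp$. So $X$ is singular, and $G'$ is not transitive.

\emph{The group $G'$ is not reductive.} Suppose that it is. The fixed
points of the grading torus $\C^*$ of maximal weight form a closed set
which is stable under a parabolic subgroup of $G'$. This set contains a
point with complete $G'$-orbit, so it meets $Z$. The same holds for the
minimal weight. But $\C^*$ acts trivially on $Z$ and non-trivially on
$X$, a contradiction.

\emph{The Levi subgroup.} We may thus apply the preceding sections to
$G'$. Let $U'$ be its unipotent radical. Choose a Levi subgroup
containing the image of $S\times\C^*$, and let $S'$ be its derived
group. The group $S\ltimes U_\dd$ is transitive on the flag variety
$Y'=O/U'$. So $U_\dd$ acts trivially on $Y'$, and $S$ acts transitively.
By \eqref{section}, a complete $S'$-orbit in $O$ is then an $S$-orbit,
which is isomorphic to both $Y$ and $Y'$. Hence the fibrations $O\to Y$
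and $O\to Y'$ coincide.

By Demazure's theorem \cite{Dem77}, $\Aut^0(S/B)$ is the adjoint group
of $S$. Let $H$ be the identity component of the kernel of the action of
$S'$ on $Y$. It preserves $F$, and hence the proper subvariety $\Sigma$
of $Z$. Since $Z$ has Picard number one, $S'$ acts on it through a
single simple factor. The normal subgroup $H$ is not transitive on $Z$,
so it acts trivially there.

By theorem~\ref{mainthm} for $G'$, there is a finite equivariant map
$X\to\PP(V_{\nu'}\oplus V_{\lambda'})$, where the closed orbits of the
two summands are $Y$ and $Z$. The semisimple group $H$ acts trivially on
both summands, and thus on $X$. So $H=1$, and $S'$ is the image of $S$.
By step~3, the center of the Levi subgroup has dimension at most one.
This proves the claim.
\end{proof}

\begin{proof}[End of the proof of theorem~\ref{spherical}]
Let $S=Sp_{2n}$ with $n\ge3$, and let $S/P=\PP^{2n-1}$, with
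$\lambda=\varepsilon_1$. Take the sequence
$(\beta_2,\dots,\beta_n,\dots,\beta_1)$. Then $r=2n-2$ and
$\lambda_0=-\varepsilon_2$, and $\Sigma$ is the hyperplane orthogonal to
the base point. Choose a regular dominant weight $\nu$, and set $d=1$
and $\mu=\nu+\varepsilon_2$. This is a datum, and \eqref{nu} holds with
$a=1$.

Explicitly, let $Y\subset\PP(V_\nu)$ be the variety of complete
isotropic flags $y=(y_1\subset\dots\subset y_n)$ in $\C^{2n}$. Then
$X_\dd$ is the normalization of the union of the linear spans of $y$ and
$\PP(y_1^\perp)$ in $\PP(V_\nu\oplus\C^{2n})$, for $y\in Y$. Its
dimension is $n^2+2n-1$. Proposition~\ref{levi} applies, and
\eqref{complexity} gives $c(\dd)=n-2$.
\end{proof}

\end{document}
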